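\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\genus}{\mathrm{genus}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\renewcommand{\tilde}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The genus of a $k$-sweepout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
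We prove that every $k$-sweepout of a 3-manifold by surfaces with finitely many singular points contains a surface of genus at least $k/4-O(\log k)$. This answers a question of Chu. We also construct, for every $k$, such a sweepout of the unit 3-ball with genus at most $3k$ and area $O(k^{1/3})$. In low genus our bound is exact: genus $0$ allows a 4-sweepout but no 5-sweepout, and genus at most $1$ allows an 8-sweepout but no 9-sweepout.
\end{abstract}

\section{Introduction}\label{intro}

Minimal surfaces in a 3-manifold can be found by Morse theory on two different spaces. The Almgren--Pitts theory uses the space of mod 2 cycles. Its cohomology is a polynomial ring $\Z_2[\bar\lambda]$, and a family on which $\bar\lambda^k$ does not vanish is called a \emph{$k$-sweepout}. The Simon--Smith theory uses \emph{smooth families}, whose members are embedded surfaces with finitely many singular points, and in return it controls the genus. In this paper we determine, up to constant factors, {\it how much of the cohomology of the space of cycles is carried by surfaces of bounded genus and area}. Precise definitions are in \S\ref{prelim}.

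Chu \cite{Chu22} found a smooth family of genus at most 1 in the unit ball $\B^3$ that is a 6-sweepout, and obtained from it a free boundary minimal surface of low index. In \cite[\S1.1]{Chu22} he asked for smooth $k$-sweepouts with $k>6$, and what happens under other bounds on genus and area. He also asked whether the genus of a smooth $k$-sweepout has a non-trivial lower bound. Our first main result answers the last question. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

\begin{thm}\label{lower}
Let $M$ be a compact Riemannian $3$-manifold, with or without boundary. If a smooth family of genus at most $g$ in $M$ is a $k$-sweepout, then
$$k\le 4g+3+\alpha(g+1).$$
\end{thm}

Nothing is assumed about the area, or about the number of components or boundary curves. The proof finds the handles inside any prescribed open subset of $M$. Finiteness of the singular sets is essential. Indeed, the zero sets of the polynomials of degree at most $k$ in one coordinate form a $k$-sweepout of $\B^3$ by unions of flat disks, but disks collide in this family.

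Our second main result shows that linear growth is the truth, and that it is compatible with area of the least possible order.

\begin{thm}\label{upper}
For every $k\ge1$ there is a family $\Psi$ of surfaces in $\B^3$, parametrized by $\RP^k$, such that:
\begin{enumerate}[label=(\Alph*)]
\item $\Psi$ is a $k$-sweepout.
\item $\Psi$ is a smooth family of genus at most $3k$.
\item Every member of $\Psi$ has area at most $2\pi(6k)^{1/3}+1$.
\end{enumerate}
\end{thm}

Let $G(k)$ be the least $g$ for which some smooth family of genus at most $g$ in $\B^3$ is a $k$-sweepout. The two theorems give
$$\tfrac14\big(k-4-\log_2(k+1)\big)\le G(k)\le 3k.$$
Theorem \ref{lower} is sharp for $g=0$ and for $g=1$:

\begin{thm}\label{low}
$G(k)=0$ for $k\le4$, $G(k)=1$ for $5\le k\le 8$, and $G(k)\ge2$ for $k\ge9$.
\end{thm}

Thus the handles in Chu's 6-sweepout cannot be avoided, even by allowing arbitrarily many boundary curves. We can also bound genus and area together.

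\begin{cor}\label{both}
Let $H(g,a)$ be the largest $k$ such that $\B^3$ has a $k$-sweepout that is a smooth family of genus at most $g$ and area at most $a$. There is a constant $C$ such that, for all $g\ge0$ and $a\ge\pi$,
$$C^{-1}\min\{g+1,a^3\}\le H(g,a)\le C\min\{g+1,a^3\}.$$
\end{cor}

In particular the Simon--Smith theory reaches the growth rate of the Almgren--Pitts widths, with a genus bound that does not depend on the metric.

\begin{cor}\label{minimal}
Give the $3$-ball any metric with strictly mean convex boundary. There is a constant $C$ such that for every $k\geq 1$ there are disjoint embedded minimal surfaces $\Gamma_i$, with possibly empty free boundary, and positive integers $n_i$, satisfying
$$C^{-1}k^{1/3}\le\sum n_i\,\area(\Gamma_i)\le Ck^{1/3},\quad \sum\mathrm{index}(\Gamma_i)\le k,\quad\sum\genus(\Gamma_i)\le3k.$$
\end{cor}

Finally, the genus obeys a law of Weyl type. Let $G^\circ(k)$ be defined like $G(k)$, but for families in the open ball with no condition at the boundary (Definition \ref{interior}).

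\begin{cor}\label{weyl}
The limit $\gamma=\lim_{k\to\infty}G^\circ(k)/k$ exists, and $\frac14\le\gamma\le3$.
\end{cor}

Let us describe the closest earlier work. Particular smooth families with non-trivial topology are the basis of recent existence results for minimal surfaces of prescribed genus in 3-spheres \cite{CL24,Chu25,CLW25,CLW26} and for free boundary minimal annuli in convex balls \cite{KS26}. Our genus 1 family is a localized version of the family of tori in $S^3$ that goes back to Nurser \cite{Nur16} and Chu--Li \cite{CL24}. For closed \emph{minimal} surfaces, the index is bounded linearly by genus and area \cite{EM08}, and Caniato \cite{Can26} recently bounded the genus linearly by index and area. These estimates make a linear law for sweepouts plausible. To our knowledge, however, no lower bound for $G(k)$ tending to infinity was known. Our proofs of Theorems \ref{lower}--\ref{low} use no minimal surfaces.

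\subsection{Open questions}
We do not determine $\gamma$, nor whether $G(k)/k$ has the same limit. It would also be interesting to know if $k\le4g+4$ holds for every $g$; Theorem \ref{lower} gives this when $g+1$ is a power of $2$.

Theorem \ref{lower} is about the members of a family. Handles can disappear in a min-max limit, so it does not by itself bound from below the genus of a min-max minimal surface. Does the $k$-width in positive Ricci curvature always come from a surface of genus at least $k/4-o(k)$? The conjectures of \cite{Chu22} on the 5-width and 6-width of $\B^3$ are not settled here.

\subsection{Overview of proofs}
The heart of Theorem \ref{lower} is that $\bar\lambda^5$ vanishes on every family of genus 0. A surface with finitely many singular points cuts a ball into regions of two colors, and adjacent regions form a \emph{tree}. A pair of points in adjacent regions determines a direction in $S^2$, which is reversed when the colors are exchanged. By the Borsuk--Ulam theorem, $\bar\lambda^3$ vanishes on the space of such pairs. We push this down to the parameter space. One further factor of $\bar\lambda$ removes the homology of the individual regions, and another removes the choice of an edge of the tree. The only obstruction left is the linking number of two loops on opposite sides of the surface, and this is zero in genus 0. The idea that a Borsuk--Ulam argument forces linked cycles is due to Lov\'asz--Schrijver \cite{LS98}, who used it for graphs.

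To pass to higher genus we cut the ball by a rotating plane and apply Steenrod squares, in the spirit of Guth \cite{Gut09}.

For the constructions, we take a family of polynomials and {\it magnify a tiny ball around the origin}. This does not change the cohomology class of the family, and afterwards the genus is governed by the singularities at the origin. We show that a generic $k$-parameter family has Milnor numbers at most $6k$, by combining a theorem of Teissier and Greuel with an inequality of Lech.

\subsection{Organization}
Definitions are collected in \S\ref{prelim}. The results above are proved in \S\ref{main} from four propositions, whose proofs occupy \S\ref{tech}.

\section{Preliminaries}\label{prelim}

Cohomology is \v Cech cohomology with coefficients in $\F:=\Z_2$. We use the Lusternik--Schnirelmann principle in the following form. Suppose a compact metric space $X$ is a union of closed sets $Z_1,\dots,Z_r$, and $\lambda\in H^1(X)$ satisfies $\lambda^{k_i}|_{Z_i}=0$ for each $i$. Then $\lambda^{k_1+\dots+k_r}=0$.

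The genus of a possibly non-compact or disconnected orientable surface is the supremum of the total genus of its compact subsurfaces. It does not change when finitely many points are removed.

\subsection{Simon--Smith min-max theory}
We follow \cite[Definition 2.2]{Chu22}.

\begin{defn}\label{smooth}
Let $X$ be a compact cubical complex. A \emph{smooth family of genus at most $g$} in $M$ consists of closed sets $\Phi(x)\subset M$ and finite sets $P(x)\subset M$ of bounded cardinality, for $x\in X$, such that:
\begin{enumerate}
\item $\Phi(x)\setminus P(x)$ is a smooth embedded surface that meets $\partial M$ transversely, exactly along its boundary.
\item $\Phi$ is continuous in the varifold topology.
\item As $x\to x_0$, $\Phi(x)$ converges to $\Phi(x_0)$ smoothly, as a graph, on relatively compact open subsets of $M\setminus P(x_0)$.
\item For a dense set of $x$, $P(x)$ is empty and $\Phi(x)$ is orientable of genus at most $g$.
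\end{enumerate}
\end{defn}

The min-max theorem will be used only for Corollary \ref{minimal}, in the form stated in \cite[Theorem 2.3]{Chu22}. Let $M$ be a 3-ball with strictly mean convex boundary, and let $L$ be the infimum of the maximal area among families obtained from $\Phi$ by isotopies. Then $L=\sum n_i\,\area(\Gamma_i)$ for disjoint embedded free boundary minimal surfaces $\Gamma_i$ of total index at most $\dim X$ and total genus at most $g$.

\subsection{Almgren--Pitts min-max theory}
Let $\mathcal Z$ be the space of relative mod 2 cycles in $M$ that bound, with the flat topology. Each element bounds exactly two complementary regions. The regions form a double cover of $\mathcal Z$, whose class is the generator $\bar\lambda\in H^1(\mathcal Z)$; see \cite{Alm62,LMN18,MN21}. A continuous map $\Phi:X\to\mathcal Z$ is a \emph{$k$-sweepout} if $(\Phi^*\bar\lambda)^k\ne0$. By Gromov and Guth \cite{Gut09}, a $k$-sweepout of a 3-ball that is continuous as a family of varifolds has a member of area at least $ck^{1/3}$, where $c>0$ depends only on the metric.

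\subsection{Interior families}
We need a class of families that is stable under restriction.

\begin{defn}\label{interior}
Let $U$ be diffeomorphic to $\R^3$ and let $X$ be a compact metric space. An \emph{interior family} in $U$ consists of closed sets $\Sigma(x)\subset U$ and finite sets $P(x)\subset U$, for $x\in X$, such that $\Sigma(x)\setminus P(x)$ is a smooth surface without boundary and condition (3) of Definition \ref{smooth} holds in $U$. We write $\genus(\Sigma(x))$ for the genus of $\Sigma(x)\setminus P(x)$. The family has genus at most $g$ if all its members do.
\end{defn}

A compact subsurface of $\Sigma(x_0)\setminus P(x_0)$ persists for $x$ near $x_0$. So the genus is lower semicontinuous, and the sets $\{x:\genus(\Sigma(x))\le g\}$ are closed. Also, the genera of the parts of $\Sigma(x)$ in disjoint open sets add up to at most $\genus(\Sigma(x))$.

A \emph{coloring} of $\Sigma(x)$ is a locally constant function $U\setminus\Sigma(x)\to\{\pm1\}$ that changes sign across $\Sigma(x)\setminus P(x)$. There are exactly two, since $U\setminus P(x)$ is simply connected. Two points outside $\Sigma(x_0)\cup P(x_0)$ can be joined by a path that avoids $P(x_0)$ and is transverse to $\Sigma(x_0)$. The number of its crossings with $\Sigma(x)$ is constant for $x$ near $x_0$. Hence the colorings form a double cover
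$$\pi:\tilde X\to X.$$
We denote its involution by $\tau$ and its class by $\lambda\in H^1(X)$. The family can be restricted to a closed subset of $X$, or to an open subset of $U$ diffeomorphic to $\R^3$, and $\lambda$ restricts accordingly. We let $G^\circ(k)$ be the least $g$ for which some interior family of genus at most $g$ has $\lambda^k\ne0$.

\begin{rmk}\label{restrict}
Let $\Phi:X\to\mathcal Z$ be a smooth family of genus at most $g$, and let $U$ be an open ball in the interior of $M$. Then $\Phi\cap U$ is an interior family. It has genus at most $g$, by condition (4) and lower semicontinuity. The two regions bounded by $\Phi(x)$ induce the two colorings, so $\lambda=\Phi^*\bar\lambda$. In particular $G^\circ(k)\le G(k)$.
\end{rmk}

\subsection{Local genus}\label{localgenus}
Let $\Pc_N$ be the space of real polynomials of degree at most $N$ on $\R^3$. For $f\in\Pc_N$ put
$$S(f,\rho):=\{\xi\in\R^3:|\xi|<\rho,\ f(\xi)=0,\ \nabla f(\xi)\ne0\}.$$
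We say that $f$ has \emph{local genus at most $g$} if there is $\rho>0$ such that $\genus(S(f',\rho))\le g$ for all $f'$ in a neighborhood of $f$ in $\Pc_N$. It suffices to check this when $0$ is a regular value of $f':\C^3\to\C$. Indeed, $f'$ has finitely many critical values, and a compact subsurface of $S(f',\rho)$ persists when a small constant is added to $f'$.

Let $\Oc$ be the ring of holomorphic germs at $0\in\C^3$, with maximal ideal $\mathfrak m$. Let $J(f)\subset\Oc$ be the ideal generated by the partial derivatives of $f$. The \emph{Milnor number} is $\mu(f):=\dim_\C\Oc/J(f)\in\{0,1,\dots,\infty\}$.

\section{Proofs of main results}\label{main}

\subsection{Proof of Theorem \ref{lower}}
By Remark \ref{restrict}, it suffices to prove the following for every $n\ge1$:
\begin{equation}\label{goal}
\text{every interior family of genus at most $n-1$ has }\lambda^{4n+\alpha(n)}=0.
\end{equation}

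\medskip{\noindent\bf Step 1.} The case $n=1$ is the next proposition, which we prove in \S\ref{planarproof}.

\begin{prop}\label{planar}
Every interior family of genus $0$ has $\lambda^5=0$.
\end{prop}

\medskip{\noindent\bf Step 2.} We show how to double $n$.

\begin{lem}\label{double}
Let $K$ be odd, and suppose that every interior family of genus at most $n-1$ has $\lambda^K=0$. Then every interior family of genus at most $2n-1$ has $\lambda^{2K-1}=0$.
\end{lem}

\begin{proof}
We use the external Steenrod square \cite[Chapter VII]{SE62}. It assigns naturally to a class $\zeta\in H^K(Y,Z)$ a class
$$\mathsf P\zeta\in H^{2K}\big(S^1\times_{\Z_2}(Y\times Y),\ S^1\times_{\Z_2}(Z\times Y\cup Y\times Z)\big).$$
Here $\Z_2$ acts antipodally on $S^1$ and exchanges the two copies of $Y$. When $Z$ is empty, the pull-back of $\mathsf P\zeta$ by the diagonal map from $\RP^1\times Y$ is $\zeta^2+w\,\Sq^{K-1}\zeta$, where $w$ generates $H^1(\RP^1)$. These facts pass from polyhedra to compact metric pairs by the continuity of \v Cech cohomology.

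Let $\Sigma$ be an interior family in $U=\R^3$ of genus at most $2n-1$. For a horizontal unit vector $v\in S^1$ let $U_v:=\{\xi:\langle \xi,v\rangle>0\}$. Rotating $U_v$ about the vertical axis to a fixed half-space, we may regard $(x,v)\mapsto\Sigma(x)\cap U_v$ as an interior family over $Y:=X\times S^1$. Its class is the pull-back of $\lambda$. The set
$$Z:=\{(x,v):\genus(\Sigma(x)\cap U_v)\le n-1\}$$
is closed, and $\lambda^K$ vanishes on it by hypothesis. So the pull-back of $\lambda^K$ to $Y$ lifts to a class $\zeta\in H^K(Y,Z)$.

Since $U_v$ and $U_{-v}$ are disjoint, at least one of $(x,v)$ and $(x,-v)$ lies in $Z$. Therefore the map
$$\RP^1\times X\to S^1\times_{\Z_2}(Y\times Y),\qquad([v],x)\mapsto[v,(x,v),(x,-v)]$$
has its image in $S^1\times_{\Z_2}(Z\times Y\cup Y\times Z)$, and it pulls $\mathsf P\zeta$ back to zero. Its composition with the projection to $S^1\times_{\Z_2}(X\times X)$ is the diagonal map. By naturality,
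$$0=\lambda^{2K}+w\,\Sq^{K-1}(\lambda^K)=\lambda^{2K}+K\,w\,\lambda^{2K-1}\quad\text{in }H^*(\RP^1\times X).$$
As $K$ is odd, the K\"unneth formula gives $\lambda^{2K-1}=0$.
\end{proof}

Since $2(4n+1)-1=4(2n)+1$, induction proves (\ref{goal}) when $n$ is a power of 2.

\medskip{\noindent\bf Step 3.} In general write $n=n_1+\dots+n_r$, where $r=\alpha(n)$ and each $n_i$ is a power of 2. Choose disjoint open balls $U_1,\dots,U_r\subset U$. If the family has genus at most $n-1$, the closed sets
$$Z_i:=\{x:\genus(\Sigma(x)\cap U_i)\le n_i-1\}$$
cover $X$. By Step 2, $\lambda^{4n_i+1}$ vanishes on $Z_i$. The Lusternik--Schnirelmann principle gives $\lambda^{4n+r}=0$. This proves (\ref{goal}) and Theorem \ref{lower}.\qed

\subsection{Proof of Theorem \ref{upper}}
The next three propositions are proved in \S\ref{zoomproof}--\S\ref{codimproof}. The first turns a family of germs into a smooth family.

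\begin{prop}\label{zoom}
Let $X$ be a closed manifold, $\tilde X\to X$ a double cover with involution $\tau$ and class $\lambda$, and $N\ge2\dim X+1$. Let $x\mapsto f_x$ be a smooth map $\tilde X\to\Pc_N\setminus\{0\}$ with $f_{\tau x}=-f_x$. Suppose each $f_x$ has local genus at most $g$ and vanishes to order at most $d$ at $0$. Then there is a smooth family $\Psi$ in $\B^3$, parametrized by $X$, with genus at most $g$, area at most $2\pi d+1$, and $\Psi^*\bar\lambda=\lambda$.
\end{prop}

\begin{prop}\label{germs}
Let $f\in\Pc_N$, and write $\xi=(u,v,z)$.
\begin{enumerate}[label=(\alph*)]
\item If $f(0)\ne0$, then $f$ has local genus $0$. If $f(0)=0$ and $\mu(f)<\infty$, then $f$ has local genus at most $\mu(f)/2$.
\item If $f$ and $\nabla f$ vanish at $0$ and the Hessian there is semidefinite of rank $2$, then $f$ has local genus $0$.
\item The polynomial $f=u^2+|\xi|^4$ has local genus at most $1$.
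\end{enumerate}
\end{prop}

\begin{prop}\label{codim}
For $N>m\ge1$, the set $\{f\in\Pc_N:f(0)=0,\ \mu(f)\ge m\}$ is a real algebraic cone of codimension at least $m/6$.
\end{prop}

Take $m=6k+1$ and $N=6k+2$. The cone of Proposition \ref{codim} then has codimension at least $k+1$. Let $d$ be the least integer with $\binom{d+3}3\ge k+1$. Then $\binom{d+2}3\le k$, so $d\le(6k)^{1/3}$. The polynomials that vanish to order greater than $d$ at $0$ form a subspace of codimension $\binom{d+3}3\ge k+1$.

A generic linear subspace $L\subset\Pc_N$ of dimension $k+1$ meets these two cones only at $0$. By Proposition \ref{germs}(a), each non-zero $f\in L$ has local genus at most $3k$. Apply Proposition \ref{zoom} with $\tilde X$ the unit sphere of $L$ and $X=\RP^k$. Since $\lambda^k\ne0$ on $\RP^k$, we obtain (A), (B) and (C).\qed

\subsection{Proof of Theorem \ref{low}}
Theorem \ref{lower} gives $G(5)\ge1$ and $G(9)\ge2$. As $G$ is non-decreasing, it remains to prove $G(4)=0$ and $G(8)\le1$. We use Proposition \ref{zoom} with $N=19$.

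\medskip{\noindent\bf Step 1.} Let $L$ be the span of $1,u,v,z,|\xi|^2$. A non-zero $f\in L$ with $f(0)=0$ has $\mu(f)\le1$. So all non-zero members of $L$ have local genus $0$, and $G(4)=0$.

\medskip{\noindent\bf Step 2.} Identify $\R^4$ with the quaternions. For unit imaginary quaternions $a,b$, put $Qy:=ayb$ and $q(y):=\langle Qy,y\rangle$. The map $Q$ is a symmetric involution of trace zero. It changes sign with $a$ and with $b$. So the lines $\R q$ form a line bundle over $\RP^2\times\RP^2$ whose class is $\eta=\eta_1+\eta_2$, the sum of the two generators.

Let $V$ be the rank 6 bundle whose fiber is the space of functions on $S^3$ spanned by $q$ and the affine functions of $\R^4$. Let $\tilde X$ be its sphere bundle and $X$ its projectivization. The total Stiefel--Whitney class of $V$ is $1+\eta$. Hence $H^*(X)$ is free over $H^*(\RP^2\times\RP^2)$ with basis $1,\lambda,\dots,\lambda^5$, and $\lambda^6=\eta\lambda^5$. Therefore
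$$\lambda^8=\eta^3\lambda^5=(\eta_1^2\eta_2+\eta_1\eta_2^2)\lambda^5\ne0.$$

Fix $p\in S^3$ and identify $p^\perp$ with $\R^3$. To a function $h$ in a fiber of $V$ assign the polynomial
$$f_h(\xi):=\frac{(1+|\xi|^2)^2}4\;h\!\left(\frac{(1-|\xi|^2)p+2\xi}{1+|\xi|^2}\right),$$
of degree at most 4. This defines an odd map $\tilde X\to\Pc_N\setminus\{0\}$. We claim that every $f_h$ has local genus at most 1. By Proposition \ref{zoom}, the claim implies $G(8)\le1$.

\medskip{\noindent\bf Step 3.} By Proposition \ref{germs}(a), we may assume that $h$ and its differential on $S^3$ vanish at $p$. Then $h(y)=c_0\,q(y-p)+2c\,(1-\langle y,p\rangle)$ for some constants $c_0,c$. Choose orthonormal coordinates $(u,v,z)$ on $p^\perp$ whose first two axes are eigenvectors of $Q$ with eigenvalues $1$ and $-1$. On the plane spanned by $p$ and the $z$-axis, $Q$ is a reflection. So $Qp=\kappa p+\sigma e_z$ and $Qe_z=\sigma p-\kappa e_z$, with $\kappa^2+\sigma^2=1$. Substitution gives
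$$f_h=c_0\big(u^2-v^2-\kappa z^2-2\sigma z|\xi|^2+\kappa|\xi|^4\big)+c\,|\xi|^2(1+|\xi|^2).$$

If $c_0=0$, then $\mu(f_h)=1$. Otherwise we may take $c_0=1$, and the quadratic part is $(c+1)u^2+(c-1)v^2+(c-\kappa)z^2$. There are four cases.
\begin{itemize}
\item $c\notin\{1,-1,\kappa\}$. Then $\mu(f_h)=1$.
\item $c=\kappa\in(-1,1)$. The Hessian has rank 2, its kernel is the $z$-axis, and $z^3$ has coefficient $-2\sigma\ne0$. So the singularity is of type $A_2$ and $\mu(f_h)=2$.
\item $c=\pm1$ and $c\ne\kappa$. The Hessian is semidefinite of rank 2.
\item $c=\kappa=\pm1$. Then $f_h$ equals $2(u^2+|\xi|^4)$ or $-2(v^2+|\xi|^4)$.
\end{itemize}
In each case Proposition \ref{germs} gives local genus at most 1.\qed

\subsection{Proof of Corollary \ref{both}}
Theorem \ref{lower} gives $H(g,a)\le5g+4$, and the Gromov--Guth bound gives $H(g,a)\le Ca^3$. When $\min\{g+1,a^3\}$ is large, the lower bound follows from Theorem \ref{upper}. Otherwise it follows from $H(0,\pi)\ge1$, which is witnessed by the horizontal disks.\qed

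\subsection{Proof of Corollary \ref{minimal}}
Apply the min-max theorem to the family of Theorem \ref{upper}, which is a smooth family for every metric. The width $L$ is at most $Ck^{1/3}$ by (C). Isotopies preserve $k$-sweepouts, so $L\ge ck^{1/3}$.\qed

\subsection{Proof of Corollary \ref{weyl}}
Consider an interior family of genus less than $G^\circ(k)+G^\circ(l)$, and two disjoint open balls $U_1,U_2\subset U$. The parameter space is covered by the closed set where the genus in $U_1$ is less than $G^\circ(k)$ and the closed set where the genus in $U_2$ is less than $G^\circ(l)$. On these sets $\lambda^k$ and $\lambda^l$ vanish respectively, so $\lambda^{k+l}=0$. Thus
$$G^\circ(k+l)\ge G^\circ(k)+G^\circ(l),$$
and the limit exists by Fekete's lemma. It is at least $\frac14$ by (\ref{goal}), and at most 3 by Theorem \ref{upper}.\qed

\section{Technical ingredients}\label{tech}

\subsection{Proof of Proposition \ref{planar}}\label{planarproof}
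We take $U=\R^3$. Steps 1 and 2 contain the geometry, and Steps 3 and 4 the algebra. A point $x\in\tilde X$ is a parameter together with a coloring. We write $\Sigma(x)$ and $P(x)$ for the underlying sets, and $S(x):=\Sigma(x)\setminus P(x)$.

\medskip{\noindent\bf Step 1.} Take the interior in $\tilde X\times U$ of the set of pairs $(x,\xi)$ such that $\xi$ has color $+1$ for $x$. Let $\Omega(x)\subset U$ be its slice over $x$. Two properties are immediate.
\begin{itemize}
\item A compact subset of $\Omega(x_0)$ lies in $\Omega(x)$ for all $x$ near $x_0$.
\item By condition (3), $\Omega(x)$ contains all points of color $+1$ outside $P(x)$.
\end{itemize}
So, up to a finite set, $U$ is the disjoint union of $\Omega(x)$, $S(x)$ and $\Omega(\tau x)$.

Call a component of $\Omega(x)$ or of $\Omega(\tau x)$ a \emph{region}. An \emph{edge} at $x$ is a pair $(R,R')$ of regions $R\subset\Omega(x)$ and $R'\subset\Omega(\tau x)$ that lie on the two sides of some component of $S(x)$.

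\begin{lem}\label{tree}
The regions and edges at $x$ form a tree, possibly infinite. Moreover, if $\xi\in\Omega(x_0)$ and $\xi'\in\Omega(\tau x_0)$ lie in the two regions of an edge at $x_0$, then they lie in the two regions of an edge at every $x$ near $x_0$.
\end{lem}

\begin{proof}
Removing finitely many points does not disconnect a region, so we may work in the simply connected manifold $U\setminus P(x)$. There $S(x)$ is a closed subset. A generic path crosses it finitely many times, so the graph is connected. A cycle in the graph would give a loop that crosses some component of $S(x)$ exactly once, which is impossible.

For the second claim, join $\xi$ to $\xi'$ by a path that avoids $P(x_0)$ and crosses $\Sigma(x_0)$ once, transversely. By condition (3), the path crosses $\Sigma(x)$ once, transversely, for $x$ near $x_0$. A small perturbation makes it avoid $P(x)$.
\end{proof}

\medskip{\noindent\bf Step 2.} The genus enters only through the following lemma.

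\begin{lem}\label{link}
If $S(x)$ has genus $0$, then every $1$-cycle in $\Omega(x)$ has zero linking number mod $2$ with every $1$-cycle in $\Omega(\tau x)$.
\end{lem}

\begin{proof}
Represent the cycles by smooth links $\ell\subset\Omega(x)$ and $\ell'\subset\Omega(\tau x)$. Choose compact surfaces $A$ and $A'$ bounded by them. We may assume that they avoid $P(x)$, and that $A$, $A'$ and $S(x)$ are in general position. Then $A\cap S(x)$ and $A'\cap S(x)$ are unions of closed curves in $S(x)$.

The set $A\cap A'$ is a compact 1-manifold with boundary $(\ell\cap A')\cup(A\cap\ell')$. Its part in $\Omega(\tau x)\cup S(x)$ is a compact 1-manifold with boundary $(A\cap\ell')\cup(A\cap A'\cap S(x))$. So the linking number $\#(A\cap\ell')$ agrees mod 2 with the intersection number of the two curve systems in $S(x)$. On a surface of genus 0 that number is even.
\end{proof}

\medskip{\noindent\bf Step 3.} We work in the derived category of sheaves of $\F$-vector spaces on $X$; see \cite{KS90}. Sheaves on $X$ are the same as $\tau$-equivariant sheaves on $\tilde X$. We grade complexes homologically, so that $\F[j]$ is the constant sheaf placed in degree $j$. Then $H^j(X)=\Hom(\F,\F[j])$, and the cup product is composition. We omit shifts from the names of morphisms.

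The class $\lambda$ is the connecting morphism of the exact sequence
\begin{equation}\label{cover}
0\to\F\to\pi_*\F\to\F\to0.
\end{equation}
Since $\pi$ is a finite covering, $\pi_*$ is left adjoint to $\pi^*$. So, for any complex $\mathcal B$ on $\tilde X$, a morphism $\pi_*\mathcal B\to\F[j]$ factors through the map $\pi_*\F[j]\to\F[j]$ of (\ref{cover}). Consequently,
\begin{equation}\label{kill}
\lambda\circ\phi=0\quad\text{for every morphism }\phi:\pi_*\mathcal B\to\F[j].
\end{equation}

Write $C(\cdot)$ for singular chains with coefficients in $\F$, and $\tilde C(\cdot)$ for the kernel of the augmentation. By Step 1, the spaces $C(\Omega(x))$ are the stalks of a subsheaf $\mathcal C$ of the constant sheaf on $\tilde X$ with fiber $C(U)$. Let $\mathcal V:=H_0(\mathcal C)$. Its stalk at $x$ has the components of $\Omega(x)$ as a basis.

By Lemma \ref{tree}, the spaces
$$\mathcal K_x:=\bigoplus_{\text{edges }(R,R')}C(R)\otimes C(R')$$
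are the stalks of a subcomplex of sheaves $\mathcal K\subset\mathcal C\otimes\tau^*\mathcal C$. Exchanging the two factors makes $\mathcal K$ equivariant, so we regard it as a complex on $X$. Let $\mathcal E:=H_0(\mathcal K)$, whose stalks have the edges as a basis. Let $\epsilon:\mathcal E\to\F$ send every edge to 1, and let $\tilde{\mathcal K}$ be the kernel of $\mathcal K\to\mathcal E$.

On $\tilde X$, let $\mathcal A$ be the image of $\tilde{\mathcal K}$ in $\mathcal C\otimes\tau^*\mathcal V$. Its stalk is $\bigoplus_{(R,R')}\tilde C(R)$. Augmenting one factor or the other defines an equivariant map $\tilde{\mathcal K}\to\mathcal A\oplus\tau^*\mathcal A$. We obtain on $X$ an exact sequence
\begin{equation}\label{split}
0\to\mathcal N\to\tilde{\mathcal K}\to\pi_*\mathcal A\to0,\qquad\mathcal N_x=\bigoplus_{\text{edges }(R,R')}\tilde C(R)\otimes\tilde C(R').
\end{equation}
Exactness is checked on stalks, by writing $C(R)=\tilde C(R)\oplus\F$ and likewise for $R'$. The regions are connected. So, by the K\"unneth formula, $\mathcal N$ has no homology below degree 2, and
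$$H_2(\mathcal N)_x=\bigoplus_{\text{edges }(R,R')}H_1(R)\otimes H_1(R').$$

\medskip{\noindent\bf Step 4.} Let $\mathcal S$ be the complex on $X$ given by $C(S^2)$, with $\tau$ acting antipodally. Let $\tilde{\mathcal S}$ be the kernel of its augmentation. Then $\tilde{\mathcal S}\cong\F[2]$ in the derived category. The connecting morphism $\F\to\F[3]$ of
$$0\to\tilde{\mathcal S}\to\mathcal S\to\F\to0$$
is $\lambda^3$. To see this, replace $C(S^2)$ by the cellular complex with two antipodal cells in each dimension. The resulting extension consists of three copies of (\ref{cover}) spliced together.

The shuffle product of simplices, followed by the map $(\xi,\xi')\mapsto(\xi-\xi')/|\xi-\xi'|$, defines a chain map $\mathcal K_x\to C(S^2)$. The shuffle product is commutative mod 2, so this map intertwines the exchange of factors with the antipodal map. It also preserves augmentations. Hence it gives a morphism of exact sequences on $X$:
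$$
\begin{array}{ccccccccc}
0&\to&\tilde{\mathcal K}&\to&\mathcal K&\to&\mathcal E&\to&0\\
&&\big\downarrow\rlap{$\scriptstyle\Gamma$}&&\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\epsilon$}&&\\
0&\to&\tilde{\mathcal S}&\to&\mathcal S&\to&\F&\to&0.
\end{array}
$$
If $\delta_1$ is the connecting morphism of the top row, then
\begin{equation}\label{three}
\lambda^3\circ\epsilon=\Gamma\circ\delta_1.
\end{equation}

Since $\mathcal N$ has no homology below degree 2, we have $\Hom(\mathcal N,\F[2])=\Hom(H_2(\mathcal N),\F)$. On stalks, the restriction of $\Gamma$ to $\mathcal N$ sends a pair of loops to the degree of their Gauss map, which is their linking number mod 2. By Lemma \ref{link}, this restriction is zero. So $\Gamma$ factors through $\pi_*\mathcal A$, by (\ref{split}). Now (\ref{kill}) gives $\lambda\circ\Gamma=0$, and (\ref{three}) gives
\begin{equation}\label{four}
\lambda^4\circ\epsilon=0.
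\end{equation}

Finally we use the tree. Send an edge $(R,R')$ to $R+R'$, and a region to 1. By Lemma \ref{tree}, the top row of the diagram
$$
\begin{array}{ccccccccc}
0&\to&\mathcal E&\to&\pi_*\mathcal V&\to&\F&\to&0\\
&&\big\downarrow\rlap{$\scriptstyle\epsilon$}&&\big\downarrow&&\big\|&&\\
0&\to&\F&\to&\pi_*\F&\to&\F&\to&0
\end{array}
$$
is exact. The bottom row is (\ref{cover}), and the middle arrow sends a region to its color. The diagram commutes because the two regions of an edge have opposite colors. If $\delta_2$ is the connecting morphism of the top row, then $\lambda=\epsilon\circ\delta_2$. By (\ref{four}),
$$\lambda^5=\lambda^4\circ\epsilon\circ\delta_2=0.\qed$$

\subsection{Proof of Proposition \ref{zoom}}\label{zoomproof}$\;$

\medskip{\noindent\bf Step 1.} We first choose the scale. Crofton's formula says that a surface $S\subset\R^3$ has area
$$2\int_{S^2}\int_{e^\perp}\#\big(S\cap(y+\R e)\big)\,dy\,d\nu(e),$$
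where $\nu$ is the uniform probability measure. Almost every line meets the zero set of a non-zero member of $\Pc_N$ in at most $N$ points. So such a zero set has area at most $2\pi Nr^2$ in any ball of radius $r$.

Let $f=f_x$ vanish to order $m\le d$ at $0$. Choose a compact set $E\subset S^2$, with $\nu(E)\ge1-\frac1{2\pi N}$, on which the lowest-order homogeneous part of $f$ has no zero. For $f'$ near $f$ and $e\in E$, the derivative $\partial_e^mf'$ has no zero in a fixed small ball about $0$. By Rolle's theorem, $f'$ has at most $m$ zeros in that ball on each line parallel to $e$. Crofton's formula then gives $\area(S(f',r))\le(2\pi d+1)r^2$ for all small $r$, uniformly in $f'$.

By compactness of $\tilde X$, there are $\rho>0$ and an open set $\mathcal U\subset\Pc_N\setminus\{0\}$ containing every $f_x$ such that
\begin{equation}\label{uniform}
\genus(S(f',\rho))\le g\quad\text{and}\quad\area(S(f',\rho))\le(2\pi d+1)\rho^2\qquad\text{for all }f'\in\mathcal U.
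\end{equation}

\medskip{\noindent\bf Step 2.} Next we perturb. Call a zero $\xi$ of $f'$ \emph{bad} if either $|\xi|<\rho$ and $\nabla f'(\xi)=0$, or $|\xi|=\rho$ and $\nabla f'(\xi)$ is a multiple of $\xi$. In the first case there are four equations for a point with three degrees of freedom. In the second there are three equations for a point with two.

Choose smooth odd functions $\phi_1,\dots,\phi_s$ on $\tilde X$ with no common zero, and consider
$$f'_x:=f_x+\sum\phi_i(x)h_i,\qquad h_i\in\Pc_N.$$
Since $N\ge2\dim X+1$, a polynomial in $\Pc_N$ can have arbitrary 1-jets at any $j\le\dim X+1$ distinct points. We apply the parametric transversality theorem. For almost every $(h_1,\dots,h_s)$, the tuples $(x,\xi_1,\dots,\xi_j)$ in which the $\xi_i$ are distinct bad zeros of $f'_x$ form a finite union of manifolds of dimension $\dim X-j$.

Taking $j=\dim X+1$, each $f'_x$ has at most $\dim X$ bad zeros. Taking $j=1$, almost every $f'_x$ has none. We fix such $h_i$, small enough that every $f'_x$ lies in $\mathcal U$.

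\medskip{\noindent\bf Step 3.} Define
$$\Psi(x):=\{\xi\in\B^3:f'_x(\rho\xi)=0\},$$
and let $P(x)$ be the rescaled set of bad zeros. Both depend only on the image of $x$ in $X$. The manifold $X$ can be triangulated, and hence made a cubical complex.

Conditions (1) and (3) of Definition \ref{smooth} follow from the implicit function theorem. Condition (2) follows from (3) and the bound $2\pi Nr^2$ near the points of $P(x_0)$. Condition (4) and the area bound follow from Step 2 and (\ref{uniform}). Lastly, the region $\{\xi\in\B^3:f'_x(\rho\xi)<0\}$ has relative boundary $\Psi(x)$. It depends continuously on $x\in\tilde X$ in $L^1$, and $\tau$ replaces it by its complement. So $\Psi$ is continuous in the flat topology and $\Psi^*\bar\lambda=\lambda$.\qed

\subsection{Proof of Proposition \ref{germs}}\label{germsproof}
Let $f'$ be close to $f$. By \S\ref{localgenus} we may assume that $0$ is a regular value of $f'$ on $\C^3$.

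(a) The first claim is clear. For the second, let $\rho$ be a Milnor radius of $f$. The zero set of $f'$ in the closed ball of radius $\rho$ in $\C^3$ is diffeomorphic to the Milnor fiber of $f$. This has the homotopy type of a wedge of $\mu(f)$ two-spheres \cite{Mil68}. The real zero set in the ball is the fixed set of complex conjugation. By Smith's inequality \cite[Chapter III]{Bre72}, its mod 2 Betti numbers add up to at most $1+\mu(f)$. So twice its genus is at most $\mu(f)$.

(b) We may assume that the Hessian is non-negative. By the Morse lemma with parameters, on a fixed neighborhood of $0$ there are coordinates $(s,t,v)$, depending on $f'$, in which $f'=s^2+t^2+\varphi(v)$. So for small $\rho$ the surface $S(f',\rho)$ embeds in $\{s^2+t^2+\varphi(v)=0\}$, with $v$ in an interval. The components of this surface of revolution are spheres, disks and annuli.

(c) The Morse lemma in the variable $u$ gives $f'=s^2+\varphi(v,z)$ near $0$. Here $\varphi$ is defined on a fixed closed disk $D$, and tends to $(v^2+z^2)^2$ in $C^4(D)$ as $f'\to f$. So we may assume that $\varphi>0$ on $\partial D$, and that the fourth derivative of $\varphi$ along every line is positive. For small $\rho$, the surface $S(f',\rho)$ embeds in the double of the compact smooth planar domain $\{\varphi\le0\}$. The genus of this double is the number of components of $\{\varphi>0\}$ that do not meet $\partial D$.

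Suppose there are two such components, and take a chord of $D$ through a point of each. Together with its endpoints, the chord has four consecutive points where $\varphi>0$, and $\varphi\le0$ somewhere between each consecutive two. So $\varphi$ has at least five critical points along the chord. By Rolle's theorem its fourth derivative vanishes somewhere, a contradiction.\qed

\subsection{Proof of Proposition \ref{codim}}\label{codimproof}
We use two known results. A bar denotes the integral closure of an ideal.
\begin{itemize}
\item (Teissier \cite{Tei73}, Greuel \cite[Theorem 1.1]{Gre86}.) Let $f_t$ be a holomorphic one-parameter family of germs with $f_t(0)=0$ and an isolated critical point at $0$ of constant Milnor number. Then $\partial_tf_t$ is integral over the ideal of $\C\{\xi,t\}$ generated by the $\xi$-derivatives of $f_t$. Setting $t=0$ gives $\partial_tf_t|_{t=0}\in\overline{J(f_0)}$.
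\item (Lech \cite{Lec60}.) The multiplicity of an $\mathfrak m$-primary ideal $I\subset\Oc$ satisfies $e(I)\le3!\,\dim_\C\Oc/I$.
\end{itemize}
If $0<\mu(f)<\infty$, then $J(f)$ is generated by a regular sequence, so $e(J(f))=\mu(f)$. Multiplicity is unchanged by integral closure. Hence
\begin{equation}\label{lech}
\dim_\C\Oc/\overline{J(f)}\ge\mu(f)/6.
\end{equation}

\medskip{\noindent\bf Step 1.} Let $W$ be the set of complex polynomials of degree at most $N$ with $f(0)=0$ and $\mu(f)\ge m$. By Nakayama's lemma, $\mu(f)\ge m$ if and only if $\dim_\C\Oc/(J(f)+\mathfrak m^m)\ge m$. This is a Zariski closed condition on the terms of $f$ of degree at most $m$. So $W$ is an algebraic cone defined over $\R$. It suffices to show that each irreducible component $W_0$ has complex codimension at least $m/6$, since the real dimension of the set of real points is at most the complex dimension.

As $N>m$, the component $W_0$ is invariant under adding multiples of $u^N+v^N+z^N$. After adding a large multiple, the top-degree form has no critical point other than $0$, and so the polynomial has finitely many critical points. Thus $\mu$ is finite somewhere on $W_0$. By upper semicontinuity it is finite and constant on a dense Zariski open subset. Let $f$ be a smooth point of $W_0$ in this subset.

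\medskip{\noindent\bf Step 2.} Every tangent vector to $W_0$ at $f$ is the velocity of a holomorphic curve in $W_0$ along which $\mu$ is constant. By the theorem of Teissier and Greuel, it lies in $\overline{J(f)}$. So the codimension of $W_0$ is at least the dimension of the image in $\Oc/\overline{J(f)}$ of the polynomials of degree at most $N$.

The images of the polynomials of degree at most $i$ grow strictly with $i$ until they fill this quotient. Indeed, once two consecutive images agree, that image is closed under multiplication by the coordinates. By (\ref{lech}), the codimension of $W_0$ is therefore at least
$$\min\{N+1,\ \mu(f)/6\}\ge m/6.\qed$$

\end{document}
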